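# The decomposition theorem for the Douady space of a surface from one long exact sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Cataldo and Migliorini proved that, for any complex surface $X$, integration along the strata of the Douady space $X^{[n]}$ decomposes the direct image of its complex of currents on the symmetric product. The decomposition is an explicit injective quasi-isomorphism. We give a short proof by induction on $n$. Apart from standard foundations, it uses a dimension count for commuting matrices, the Künneth formula, and the long exact sequence of a pair.

## 1. Introduction

### 1.1. The theorem

A *surface* is a two-dimensional complex manifold with countable topology. It need not be connected, compact, algebraic or Kähler. Dimensions are complex, and cohomology has complex coefficients.

Let $X$ be a surface and $n\ge 1$. Let $X^{(n)}$ be the symmetric product, and $X^{[n]}$ the Douady space of zero-dimensional subspaces of length $n$. The Douady–Barlet morphism
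$$\pi:X^{[n]}\to X^{(n)}$$
sends a subspace to its cycle. Let $\mathcal D^\bullet$ be the complex of sheaves of currents on $X^{[n]}$.

Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a partition of $n$, of length $\ell=\ell(\lambda)$, with $a_i$ parts equal to $i$. Put
$$G_\lambda=\prod_i\mathfrak S_{a_i},\qquad X^{(\lambda)}=X^\ell/G_\lambda=\prod_i X^{(a_i)}.$$
There is a finite map
$$K_\lambda:X^{(\lambda)}\to X^{(n)},\qquad (x_1,\dots,x_\ell)\mapsto\sum_j\lambda_jx_j .$$
Let $S_\lambda\subset X^{(n)}$ be the stratum of cycles $\sum\lambda_jx_j$ with distinct $x_j$, and let $Z_\lambda=\pi^{-1}(S_\lambda)$, with its reduced structure. The map $K_\lambda$ is a homeomorphism over $S_\lambda$. It sends all other points into strata $S_\mu$ with $\ell(\mu)<\ell(\lambda)$.

A section of $K_{\lambda*}\mathbb C$ over an open set $U\subset X^{(n)}$ is a locally constant function $f$ on $K_\lambda^{-1}U$. It defines a current $\Psi_\lambda(f)$ on $\pi^{-1}U$ by
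$$\Psi_\lambda(f)(\varphi)=\int_{Z_\lambda\cap\,\pi^{-1}U}(f\circ K_\lambda^{-1}\circ\pi)\,\varphi ,\tag{1}$$
where $\varphi$ is a test form of degree $2(n+\ell)$. In §3 we check that this is a closed current of degree $2(n-\ell)$, and that it is the one defined in [CM1].

**Theorem** (de Cataldo–Migliorini [CM1, Theorem 5.1.1]). *For every surface $X$ and every $n\geq1$, the morphism*
$$\Psi=\sum_\lambda\Psi_\lambda:\quad \mathcal A:=\bigoplus_{\lambda\vdash n}K_{\lambda*}\mathbb C_{X^{(\lambda)}}\,[-2(n-\ell(\lambda))]\ \longrightarrow\ \pi_*\mathcal D^\bullet$$
*is an injective quasi-isomorphism of complexes. Here $\mathcal A$ has zero differential.*

### 1.2. Previous proofs

There are four main routes to this theorem or to close variants of it.

1. **Nakajima operators.** The proof in [CM1] shows that the classes of the closed strata form a basis of $H^*((\mathbb C^2)^{[n]})$. Independence comes from Nakajima's Heisenberg relations [N1], whose constants were computed by Ellingsrud and Strømme [ES2]. Spanning comes from computing the total Betti number with a torus action.

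2. **The general decomposition theorem.** For algebraic $X$, Göttsche and Soergel [GS] had obtained an isomorphism in the derived category. They used the theorem of Beilinson, Bernstein, Deligne and Gabber [BBD], together with Briançon's irreducibility theorem [Br]. For semismall maps of projective varieties, [CM3] proves the decomposition theorem by classical Hodge theory. Grivaux [Gr] reports another proof for semismall maps in unpublished notes of Le Potier, which we have not seen. Its conclusion is also a decomposition into intersection complexes.

3. **Correspondences.** The motivic version for algebraic surfaces [CM2] uses refined intersection theory, the intersection number of [ES2], and the cell decompositions of [ES1].

4. **Semisimplicity of perverse sheaves.** Kaledin [K, Lemma 4.2] observed that on a symplectic quotient singularity the strata have even dimension, and that every rational perverse sheaf smooth along them is a sum of intersection complexes. For $(\mathbb C^2)^n/\mathfrak S_n$ this replaces [BBD].

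The fourth route is the lightest one we know. To reach the Theorem by it, one needs the theory of perverse sheaves and the perversity of semismall direct images. One must then determine the summands, compute their intersection complexes, and compare the resulting decomposition with $\Psi$.

### 1.3. What is new

Our contribution is a proof by induction on the explicit statement about $\Psi$. Locally, the inductive hypothesis computes the cohomology of the complement of the punctual locus $Z_{(n)}$. Up to degree $2n-2$, this cohomology has a basis of cycles that visibly extend across $Z_{(n)}$. The exact sequence of the pair then gives independence and spanning at the same time.

The proof uses no perverse sheaves, intersection cohomology, Hodge theory, Nakajima operators, torus actions or intersection numbers. It does not use Briançon's theorem or any known Betti numbers of Hilbert schemes. The one fact it needs about punctual Hilbert schemes is a dimension count, proved in Lemma 1.

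Three ingredients have antecedents. The gap in degrees in Step 2 below is an elementary form of the even-dimensionality used by Kaledin. Deducing that a cycle class is nonzero from the surjectivity of a restriction map occurs in [CM3, Theorem 2.4.1], where the surjectivity comes from Lefschetz theory. Lemma 1 is a weak form of Briançon's theorem, and counting by Jordan type is a standard method for commuting nilpotent matrices; compare [P].

## 2. Standard facts

We use the following foundations.

**(F1) Douady spaces** ([D], [Fo], [N2, Chapter 1]). The space $X^{[n]}$ is a complex manifold of dimension $2n$, and $\pi$ is proper and holomorphic. For $X'\subset X$ open, $\pi^{-1}(X'^{(n)})=X'^{[n]}$.

If $X',X''\subset X$ are disjoint open sets and $n=n'+n''$, then $X'^{(n')}\times X''^{(n'')}$ is open in $X^{(n)}$. Over this set, $\pi$ is the product of the Douady–Barlet morphisms of $X'^{[n']}$ and $X''^{[n'']}$.

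The space $(\mathbb C^2)^{[n]}$ is the quotient of a variety of triples $(P,Q,v)$ by the free action of $GL_n$. Here $P,Q$ are commuting $n\times n$ matrices and $\mathbb C[P,Q]v=\mathbb C^n$. The triple corresponds to the ideal $\{g\in\mathbb C[x,y]:g(P,Q)=0\}$, and its cycle is the joint spectrum of $(P,Q)$.

**(F2) Analytic cycles** ([L], [BH]; see also [Fu, §19.1]). Let $Z$ be a closed analytic subset of codimension at least $c$ in a complex manifold $M$. Integration over its components of codimension $c$, each with multiplicity one, is a closed current $[Z]$ of degree $2c$. The class of a product of cycles is the cross product of their classes.

Duality with Borel–Moore homology, $H^k(M,M\setminus Z)\cong H^{BM}_{2\dim M-k}(Z)$, gives two further facts:

* $H^k(M,M\setminus Z)=0$ for $k<2c$.
* If $Z$ has exactly one component of codimension $c$, then $H^{2c}(M,M\setminus Z)$ is one-dimensional, with a generator that maps to the class of $[Z]$ in $H^{2c}(M)$.

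**(F3) Sheaf cohomology.** Currents form a soft resolution of the constant sheaf. Hence $\mathbb H^k(U,\pi_*\mathcal D^\bullet)=H^k(\pi^{-1}U)$ for $U\subset X^{(n)}$ open. Since $\pi$ is proper,
$$\mathcal H^k(\pi_*\mathcal D^\bullet)_z=\varinjlim_{U\ni z}H^k(\pi^{-1}U)=H^k(\pi^{-1}z).$$
Since $K_\lambda$ is finite, $H^j(U,K_{\lambda*}\mathbb C)=H^j(K_\lambda^{-1}U)$. Finally, $H^*(N/G)=H^*(N)^G$ for a finite group $G$ acting on a manifold $N$.

## 3. The punctual fibre and the map $\Psi$

Let $F_n=\pi^{-1}(n\cdot0)\subset(\mathbb C^2)^{[n]}$. It is a compact algebraic set.

**Lemma 1.** *The set $F_n$ has dimension $n-1$, and it has exactly one irreducible component of that dimension.*

*Proof.* Points of $F_n$ are orbits of triples $(P,Q,v)$ with $P$ and $Q$ nilpotent. We divide $F_n$ into finitely many pieces according to the Jordan type of $P$.

Suppose that $P$ has $r$ Jordan blocks. Let $C$ be the vector space of matrices commuting with $P$, and let $N\subset C$ be the closed cone of nilpotent elements. The matrices that are scalar on each block form an $r$-dimensional subspace of $C$, which meets $N$ only in $0$. Hence $\dim N\le\dim C-r$.

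The conjugacy class of $P$ has dimension $n^2-\dim C$. Count the choices of $P$, $Q$ and $v$, and subtract $\dim GL_n$. This shows that the piece has dimension at most
$$(n^2-\dim C)+(\dim C-r)+n-n^2=n-r.$$
So the pieces with $r\ge2$ have dimension at most $n-2$.

If $r=1$, then $Q$ is a polynomial in $P$ without constant term. This piece consists of the pairwise distinct ideals
$$(x^n,\ y-c_1x-\dots-c_{n-1}x^{n-1}),\qquad (c_1,\dots,c_{n-1})\in\mathbb C^{n-1}.$$
It is therefore irreducible of dimension $n-1$. ∎

By (F1) and translation in coordinate charts, $Z_\lambda\to S_\lambda$ is locally trivial with fibre $\prod_jF_{\lambda_j}$. Therefore
$$\dim Z_\lambda=2\ell+(n-\ell)=n+\ell(\lambda).$$

We can now justify (1). Let $W$ be a connected component of $K_\lambda^{-1}U$. Since $K_\lambda$ is finite, $K_\lambda(W)$ is a closed analytic subset of $U$. Its preimage $\pi^{-1}K_\lambda(W)$ lies in the union of $Z_\lambda$ and the sets $Z_\mu$ with $\ell(\mu)<\ell(\lambda)$. The latter have smaller dimension and do not contribute to the integral. Thus
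$$\Psi_\lambda(f)=\sum_W f(W)\,[\pi^{-1}K_\lambda(W)].\tag{2}$$
The sum is locally finite because $K_\lambda$ is proper. By (F2), it is a closed current of degree $2(n-\ell)$. Formula (1) commutes with restriction to smaller open sets, so $\Psi$ is a morphism of complexes of sheaves.

The sets $K_\lambda(W)$ are the irreducible components of $\overline{S_\lambda}\cap U$, since $X^{(\lambda)}$ is normal. Formula (2) sends each of them to the current of integration over its preimage. This is the definition in [CM1, §4.6].

By (F3), whenever $\Psi$ is a quasi-isomorphism over an open set $U$, it induces isomorphisms
$$\bigoplus_{\lambda\vdash n}H^{k-2(n-\ell(\lambda))}(K_\lambda^{-1}U)\ \xrightarrow{\ \sim\ }\ H^k(\pi^{-1}U).\tag{3}$$
These send $f\in H^0(K_\lambda^{-1}U)$ to the class of $\Psi_\lambda(f)$.

## 4. Proof of the Theorem

It suffices to show that the induced map
$$\psi_z:\mathcal A_z\longrightarrow H^*(\pi^{-1}z)$$
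is bijective for every $z\in X^{(n)}$. Since $\mathcal A$ has zero differential, this says that $\Psi$ is a quasi-isomorphism. It also gives injectivity, because a germ killed by $\Psi$ is killed by $\psi_z$.

We use induction on $n$, for all surfaces at once. For $n=1$, the map $\Psi$ is the resolution $\mathbb C_X\to\mathcal D^\bullet$. Let $n\ge2$.

### Step 1. Cycles supported at more than one point

Let $z\notin S_{(n)}$. Write $z=z'+z''$, where $z'$ and $z''$ have disjoint supports and degrees $n',n''<n$. Choose disjoint open neighbourhoods $X',X''$ of these supports, and put $U=X'^{(n')}\times X''^{(n'')}$. We mark the objects attached to $(X',n')$ and $(X'',n'')$ with primes.

Over $U$ we have $\pi=\pi'\times\pi''$. Sorting points according to whether they lie in $X'$ or $X''$ gives
$$K_\lambda^{-1}U=\coprod X'^{(\lambda')}\times X''^{(\lambda'')},\qquad Z_\lambda\cap\pi^{-1}U=\coprod Z'_{\lambda'}\times Z''_{\lambda''}.$$
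Both unions run over the pairs $\lambda'\vdash n'$, $\lambda''\vdash n''$ whose parts together form $\lambda$.

The first identity gives $\mathcal A_z=\mathcal A'_{z'}\otimes\mathcal A''_{z''}$. The second, with (1), shows that $\Psi(f'\otimes f'')$ is the product of the cycles $\Psi'(f')$ and $\Psi''(f'')$. Under the Künneth isomorphism we therefore have $\psi_z=\psi'_{z'}\otimes\psi''_{z''}$. This map is bijective by induction.

Hence, for every surface, $\Psi$ is a quasi-isomorphism outside $S_{(n)}$.

### Step 2. The complement of the punctual locus

It remains to treat $z=nx$. Let $B$ be any coordinate ball centred at $x$, and replace $X$ by $B$. Put
$$M=B^{[n]},\qquad Z=Z_{(n)},\qquad V=B^{(n)}\setminus S_{(n)}.$$
Then $Z$ is closed in $M$, and $M\setminus Z=\pi^{-1}V$. For $\lambda\vdash n$, let
$$\gamma_\lambda\in H^{2(n-\ell(\lambda))}(M)$$
be the class of $\Psi_\lambda(1)$. We write $H^{\le m}$ for $\bigoplus_{k\le m}H^k$.

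**Claim A.** *The restrictions of the classes $\gamma_\lambda$ with $\lambda\ne(n)$ form a basis of $H^{\le2n-2}(M\setminus Z)$.*

By Step 1, we may apply (3) to $V$. The term $\lambda=(n)$ vanishes, since $K_{(n)}^{-1}V$ is empty. Every other partition has length $\ell\ge2$, and
$$K_\lambda^{-1}V=(B^\ell\setminus\delta)/G_\lambda,\qquad \delta=\{(b,\dots,b):b\in B\}.$$

The manifold $B^\ell$ is contractible, and $\delta$ has codimension $2\ell-2$. By (F2), $B^\ell\setminus\delta$ has the cohomology of a point in degrees at most $4\ell-6$. By (F3), so does its quotient $K_\lambda^{-1}V$.

For $k\le2n-2$, the degree occurring in (3) satisfies
$$k-2(n-\ell)\ \le\ 2\ell-2\ \le\ 4\ell-6,$$
because $\ell\ge2$. In this range, each $\lambda\ne(n)$ therefore contributes only $H^0(K_\lambda^{-1}V)=\mathbb C\cdot1$. The isomorphism (3) sends this generator to the restriction of $\gamma_\lambda$. This proves Claim A.

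### Step 3. The exact sequence

**Claim B.** *The classes $\gamma_\lambda$, for all $\lambda\vdash n$, form a basis of $H^{\le2n-2}(M)$.*

By Claim A, the restriction $H^k(M)\to H^k(M\setminus Z)$ is surjective for every $k\le2n-2$. The connecting maps out of these groups $H^k(M\setminus Z)$ are therefore zero. So the long exact sequence of the pair gives a short exact sequence
$$0\to H^{\le2n-2}(M,M\setminus Z)\to H^{\le2n-2}(M)\to H^{\le2n-2}(M\setminus Z)\to0 .$$

Translation identifies $Z$ with $B\times F_n$. By Lemma 1, $Z$ has codimension $n-1$ in $M$, and it has exactly one component of that codimension. By (F2), the left-hand term is one-dimensional, with a generator that maps to $\gamma_{(n)}$. By Claim A, the other $\gamma_\lambda$ map to a basis of the right-hand term. This proves Claim B.

### Step 4. Passing to the stalk

As $B$ shrinks, the sets $B^{(n)}$ form a fundamental system of neighbourhoods of $z=nx$. The classes $\gamma_\lambda$ are compatible with restriction. By Claim B and (F3), they therefore restrict to a basis of $H^{\le2n-2}(\pi^{-1}z)$. This is all of $H^*(\pi^{-1}z)$, because $\pi^{-1}z\cong F_n$ has dimension $n-1$.

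On the other hand, each $K_\lambda^{-1}(z)$ is a single point. So $\mathcal A_z$ has a basis consisting of the germs of the constant function $1$, one for each $\lambda$. The map $\psi_z$ sends this basis to the basis just found. Hence $\psi_z$ is bijective, and the induction is complete. ∎

**Example.** For $n=2$, the space $M\setminus Z$ is homotopy equivalent to $\mathbb{RP}^3$. The vanishing of $H^1(\mathbb{RP}^3)$ shows that the class of the exceptional divisor is nonzero. The vanishing of $H^2(\mathbb{RP}^3)$ shows that this class spans $H^2(M)$. Steps 2 and 3 are this argument for general $n$.

## 5. Consequences

The following known results follow at once. The second and third are among the facts on which the earlier direct proofs were built.

**Corollary.**

1. *For every surface $X$ there are natural isomorphisms*
$$H^k(X^{[n]})\cong\bigoplus_{\lambda\vdash n}H^{k-2(n-\ell(\lambda))}(X^{(\lambda)}).$$
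2. *The Poincaré polynomial of $F_n$ is $\sum_{\lambda\vdash n}t^{2(n-\ell(\lambda))}$.*
3. *The intersection number of $[Z_{(n)}]$ with the $(n-1)$-dimensional component of a fibre $\pi^{-1}(nx)$ is nonzero.*

*Proof.* The first statement is (3) for $U=X^{(n)}$. The second is Step 4. For the third, Step 4 shows that $\gamma_{(n)}$ restricts to a nonzero element of $H^{2n-2}(F_n)$. The dual space $H_{2n-2}(F_n)$ is spanned by the fundamental class of the unique $(n-1)$-dimensional component. ∎

The first statement is Göttsche's formula [G], in the form given in [GS] and [CM1]. The second is due to Ellingsrud and Strømme [ES1]. They also computed the number in the third to be $(-1)^{n-1}n$ [ES2]. Our argument gives only its nonvanishing.

## References

Numbered statements in [CM1], [CM3] and [K] refer to the arXiv versions.

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

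[BH] A. Borel, A. Haefliger, *La classe d'homologie fondamentale d'un espace analytique*, Bull. Soc. Math. France 89 (1961), 461–513.

[Br] J. Briançon, *Description de $\mathrm{Hilb}^n\,\mathbb C\{x,y\}$*, Invent. Math. 41 (1977), 45–89.

[CM1] M. A. de Cataldo, L. Migliorini, *The Douady space of a complex surface*, Adv. Math. 151 (2000), 283–312; arXiv:math/9811159.

[CM2] M. A. de Cataldo, L. Migliorini, *The Chow groups and the motive of the Hilbert scheme of points on a surface*, J. Algebra 251 (2002), 824–848; arXiv:math/0005249.

[CM3] M. A. de Cataldo, L. Migliorini, *The hard Lefschetz theorem and the topology of semismall maps*, Ann. Sci. École Norm. Sup. (4) 35 (2002), 759–772; arXiv:math/0006187.

[D] A. Douady, *Le problème des modules pour les sous-espaces analytiques compacts d'un espace analytique donné*, Ann. Inst. Fourier 16 (1966), 1–95.

[ES1] G. Ellingsrud, S. A. Strømme, *On the homology of the Hilbert scheme of points in the plane*, Invent. Math. 87 (1987), 343–352.

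[ES2] G. Ellingsrud, S. A. Strømme, *An intersection number for the punctual Hilbert scheme of a surface*, Trans. Amer. Math. Soc. 350 (1998), 2547–2552.

[Fo] J. Fogarty, *Algebraic families on an algebraic surface*, Amer. J. Math. 90 (1968), 511–521.

[Fu] W. Fulton, *Intersection Theory*, Springer, 1984.

[G] L. Göttsche, *The Betti numbers of the Hilbert scheme of points on a smooth projective surface*, Math. Ann. 286 (1990), 193–207.

[Gr] J. Grivaux, *Topological properties of punctual Hilbert schemes of almost-complex fourfolds (I)*, arXiv:1001.0114.

[GS] L. Göttsche, W. Soergel, *Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces*, Math. Ann. 296 (1993), 235–245.

[K] D. Kaledin, *McKay correspondence for symplectic quotient singularities*, Invent. Math. 148 (2002), 151–175; arXiv:math/9907087.

[L] P. Lelong, *Intégration sur un ensemble analytique complexe*, Bull. Soc. Math. France 85 (1957), 239–262.

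[N1] H. Nakajima, *Heisenberg algebra and Hilbert schemes of points on projective surfaces*, Ann. of Math. 145 (1997), 379–388.

[N2] H. Nakajima, *Lectures on Hilbert Schemes of Points on Surfaces*, University Lecture Series 18, Amer. Math. Soc., 1999.

[P] A. Premet, *Nilpotent commuting varieties of reductive Lie algebras*, Invent. Math. 154 (2003), 653–683.
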